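\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
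\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The covering theorem for ramified Hecke graphs]
{A short proof of the covering theorem for ramified Hecke graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke graphs, level structures, reduction theory, Hecke eigenspaces}

\begin{abstract}
Kashyap and Zveryk proved that forgetting part of a level structure induces a
covering of Hecke graphs deep in the cusp of $\Bun_G$, for any split reductive
group $G$. We give a short proof, valid on a region that contains theirs. We
embed the cusp in a graph assembled from copies of one local graph. The theorem
then comes down to the fact that a rational function with no zeros or poles
outside one point is constant. The same model gives their dimension formulas
for $\PGL_2$-eigenspaces by a single argument for all levels.
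\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hecke operator over a global function field is the adjacency operator of a
directed graph. Geometrically, the vertices are $G$-bundles with level structure
on a curve, and the edges are modifications at a fixed point $x$. Adelically,
the vertices are double cosets, and the edges come from right multiplication by
finitely many elements of the local group at $x$. We work with the second
description, because it separates $x$ from the other places.

Lorscheid \cite{Lor13} developed the theory of these graphs, in the spirit of
Serre's work on quotients of trees \cite{Ser80}. Alvarenga and Bonnel
\cite{AB24} computed ramified examples on the projective line and made
conjectures about them. Kashyap and Zveryk \cite{KZ} then determined the effect
of an arbitrary level on the cusp of the graph, and found the generic dimension
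of the eigenspaces for $\PGL_2$. The purpose of this paper is to prove their
theorems more simply.

\subsection{Main results}

Fix a smooth projective geometrically connected curve $X$ of genus $g_X$ over
$k=\FF_q$, and a closed point $x$ of degree $r$. Fix also a connected split
reductive $k$-group $G$, with Borel subgroup $B=TU$ and Weyl group $W$, and a
dominant coweight $\mu$. For an effective divisor $D$, let $\Gamma_D$ be the
graph of the Hecke operator of type $\mu$ at $x$ on $\Bun_{G,D}(k)$.

A $B$-reduction of a $G$-bundle gives a line bundle $\cL_\alpha$ for each root
$\alpha$. Put $m_\alpha:=\max_{w\in W}\langle\alpha,w\mu\rangle\ge0$. We say
that a bundle lies in the {\bfseries cusp} if it has a $B$-reduction such that,
for all $\alpha>0$,
\begin{equation}\label{eq:cusp}
\deg\cL_\alpha>\max(0,\,2g_X-2+\deg D)
\qquad\text{and}\qquad
\deg\cL_\alpha\ge rm_\alpha .
\end{equation}

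Suppose that $D=D_1+D_2$, where $D_1$ and $D_2$ are effective with disjoint
supports and $x\notin\supp D_1$. We assume $D_1\ne0$, since otherwise no level
is forgotten. Let $\Gamma_D^\cusp\subset\Gamma_D$ and
$\Gamma_{D_2}^\cusp\subset\Gamma_{D_2}$ be the full subgraphs on the vertices
whose underlying bundle satisfies \eqref{eq:cusp}.

\begin{theorem}\label{t:main}
The forgetful map $\Gamma_D^\cusp\to\Gamma_{D_2}^\cusp$ is a covering of graphs
of degree
\[
N=\frac{|T(\cO_{D_1})|}{|T(k)|^{\delta_{D_2,0}}}\cdot|(G/B)(\cO_{D_1})|.
\]
\begin{enumerate}[label=(\roman*)]
\item If $\supp D_2\ne\{x\}$, the covering is disjoint: $\Gamma_D^\cusp$ is a
disjoint union of $N$ graphs, each mapped isomorphically onto
$\Gamma_{D_2}^\cusp$.
\item If $\supp D_2=\{x\}$, it is a disjoint union of $N/|T(k)|$ principal
$T(k)$-coverings. In particular, the monodromy acts through $T(k)$.
\end{enumerate}
\end{theorem}

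This is \cite[Theorem 1.1]{KZ}, whose precise form is
\cite[Theorems 4.16, 4.17, 5.15, 5.16]{KZ}. The regions used there are contained
in ours (Remark~\ref{r:compare}). The proof is in Section~\ref{s:reductive}.

For the second result, let $G=\PGL_2$, let $\mu$ be the fundamental coweight,
and let $\Phi$ be the Hecke operator, acting on all functions on $\Gamma_D$.
Write $\dim_\lambda$ for the dimension of the $\lambda$-eigenspace of a graph.
Let $D=D'+d[x]$ with $x\notin\supp D'$, and put
\[
n_0:=r\,|\Pic^0(X)(k)|,\qquad
n_D:=n_0\cdot\frac{|\cO_D^\times|}{q-1}\cdot|\PP^1(\cO_{D'})|
\quad\text{for }D\ne0 .
\]

\begin{theorem}\label{t:spectral}
There is a finite full subgraph $\Gamma'\subset\Gamma_D$ with the following
property. For every $\lambda\in\CC$, assumed nonzero if $d\ge1$,
\[
n_D\le\dim_\lambda\Gamma_D\le n_D+\dim_\lambda\Gamma'.
\]
If moreover $\lambda$ is not one of the finitely many eigenvalues of $\Gamma'$,
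then $\Phi-\lambda$ is surjective and its fibers have dimension $n_D$.
\end{theorem}

A point $y\ne x$ of multiplicity $d_y\ge1$ in $D$ contributes the factor
$q^{2(d_y-1)\deg y}(q^{2\deg y}-1)$ to $n_D$, and $x$ contributes
$q^{r(d-1)}(q^r-1)$ if $d\ge1$. So this is \cite[Theorems 1.3 and 1.4]{KZ}. The
restriction on $\lambda$ is also made in \cite[Theorems 4.26 and 4.27]{KZ}, and
it is necessary (Remark~\ref{r:zero}). The proof is in Section~\ref{s:PGL2}.

To prove the covering theorem, Kashyap and Zveryk split the Harder--Narasimhan
reduction using non-abelian cohomology, and compute the image of the
automorphism group of a bundle on $D_1$. They then lift incoming edges by a
double count, and find the monodromy by composing modifications along paths.
Their sequel \cite{KZ2}, on more general level subgroups, also rests on a
computation of automorphisms. Our proof needs none of these steps. We replace
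$G(F)$ by $T(F)U(\AA)$ in the double quotient, which does not change the cusp.
The forgetful map then becomes a disjoint union of copies of two maps,
\[
\Lambda\xrightarrow{\ \mathrm{id}\ }\Lambda
\qquad\text{or}\qquad
\Lambda\longrightarrow T(k)\backslash\Lambda,
\]
where $\Lambda$ is a local graph at $x$. The covering property, the degree and
the monodromy are read off together. For Theorem~\ref{t:spectral}, one shifted
height function replaces the separate analyses of the unramified and ramified
graphs in \cite{KZ}.

The comparison of $G(F)\backslash G(\AA)$ with $T(F)U(\AA)\backslash G(\AA)$ is a
classical idea from Harder's reduction theory \cite{Har69,Har74}. See
\cite[Section 2]{DW16} for $\mathrm{SL}_2$, \cite{Xue20} for stacks of shtukas,
and \cite{BL22} for related results on quotients of buildings. We prove the
version we need in full. Solving the eigenvalue equation outward along the cusp
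is the method of \cite{Lor13,AB24,KZ}, and our final rank count is essentially
that of \cite[Theorem 4.20]{KZ}. No result of \cite{KZ} or \cite{KZ2} is used.

\subsection{Overview}
Section~\ref{s:notation} defines the graphs and lists the textbook facts we
assume. Section~\ref{s:transition} identifies the cusp with part of a simpler
graph, the horospherical model. Sections~\ref{s:reductive} and~\ref{s:PGL2} prove
the two theorems in this model.

\section{Hecke graphs and notation}\label{s:notation}

In addition to the notation above, we use the following.
\begin{itemize}
\item $F=k(X)$. For a closed point $y$, the completion is $F_y$, with ring of
integers $\cO_y$, uniformizer $\pi_y$ and $|\pi_y|=q^{-\deg y}$. We put
$\pi:=\pi_x$ and $\Delta:=\mu(\pi)\in T(F_x)$.
\item $\AA=F_x\times\AA^x$ is the ring of adeles, and $\cO=\prod_y\cO_y$. For an
idele $a$, put $\deg a:=\log_q|a|$. This is the degree of the line bundle
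defined by $a\cO$.
\item $D=\sum_yd_y[y]$ and $\cO_D=\prod_y\cO_y/\pi_y^{d_y}$. The group
$K(D)=\prod_yK(D)_y$ is the kernel of the surjection
$K:=G(\cO)\to G(\cO_D)$.
\end{itemize}

We assume the basic structure theory of split reductive groups and of function
fields \cite{Jan03,BT72,Wei74}, in particular the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $G(F_y)=U(F_y)T(F_y)G(\cO_y)$, and the middle factor is unique
modulo $T(\cO_y)$. For a local $k$-algebra $R$, we have $(G/B)(R)=G(R)/B(R)$.
\item\label{F2} Each dominant weight $\chi$ is the highest weight of an
irreducible representation over $k$. Its weights include $W\chi$ and lie in the
convex hull of $W\chi$. Its $\chi$-weight space is a line. If $\chi$ is strictly
dominant, the stabilizer of this line in $G(F)$ is $B(F)$.
\item\label{F3} The map $\deg:\AA^\times\to\ZZ$ vanishes on $F^\times$ (product
formula) and is surjective (F.~K.~Schmidt). If $\deg a>2g_X-2$, then
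$\AA=F+a\cO$ (Riemann--Roch).
\end{enumerate}

A {\bfseries graph} is a set of vertices together with the numbers $m(v,w)$ of
edges from $v$ to $w$. If a group $S$ acts on the vertices and preserves $m$, the
{\bfseries quotient graph} has $\sum_{w'\in Sw}m(v,w')$ edges from $Sv$ to $Sw$.
If the action on vertices is free, numbering the parallel edges extends it to a
free action on the associated oriented $1$-complex. The quotient map is then a
topological covering, which we call a {\bfseries principal $S$-covering}. It is
bijective on the outgoing edges and on the incoming edges at each vertex.

Write $K(D)_x\Delta K(D)_x=\bigsqcup_ih_iK(D)_x$, and consider the sets
\begin{gather*}
\Gamma_D=G(F)\backslash G(\AA)/K(D),\qquad
Y_D:=T(F)U(\AA)\backslash G(\AA)/K(D),\\
\Lambda:=U(F_x)\backslash G(F_x)/K(D)_x .
\end{gather*}
Each becomes a graph with one edge $[g]\to[gh_i]$ for every $i$. The
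multiplicities do not depend on the representative $g$, because $K(D)_x$ permutes
the cosets $h_iK(D)_x$. The graph $\Gamma_D$ is the Hecke graph, and
$(\Phi f)(g)=\sum_if(gh_i)$. We call $Y_D$ the {\bfseries horospherical model}
and $\Lambda$ the {\bfseries local graph}. As $x\notin\supp D_1$, the $h_i$ and
$\Lambda$ are the same for $D$ and for $D_2$.

\section{Transition to the horospherical model}\label{s:transition}

For $g=ut\kappa\in U(\AA)T(\AA)K$, define the {\bfseries height}
$H(g)\in X_*(T)$ by
\[
\langle\chi,H(g)\rangle=\deg\chi(t),\qquad\chi\in X^*(T).
\]
It depends only on the double coset $T(F)U(\AA)gK$. Since $G/B$ is proper, the
$B$-reductions of the bundle defined by $g$ correspond to the points
$\gamma^{-1}B$ of $(G/B)(F)$, with $\gamma\in G(F)$. For such a reduction,
$\deg\cL_\alpha=\langle\alpha,H(\gamma g)\rangle$. Thus the cusp consists of the
classes of those $g$ that satisfy, for all $\alpha>0$,
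\begin{align}
\langle\alpha,H(g)\rangle&>\max(0,\,2g_X-2+\deg D),\label{eq:C1}\\
\langle\alpha,H(g)\rangle&\ge rm_\alpha.\label{eq:C2}
\end{align}
Let $Y_D^\cusp$ and $Y_{D_2}^\cusp$ be the full subgraphs of the models on the
classes of the same elements.

The first lemma contains the special cases we need of two standard results: the
uniqueness of the Harder--Narasimhan reduction \cite{Beh95}, and the comparison
of the Iwasawa and Cartan decompositions \cite[4.4.4]{BT72}. Both have short
direct proofs.

\begin{lemma}\label{l:height}
Let $g\in G(\AA)$ and $\gamma\in G(F)$.
\begin{enumerate}[label=(\roman*)]
\item If $H(g)$ is strictly dominant and $H(\gamma g)$ is dominant, then
$\gamma\in B(F)$.
\item $\langle\alpha,H(gh_i)\rangle\ge\langle\alpha,H(g)\rangle-rm_\alpha$ for
every root $\alpha$ and every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=ut\kappa$. For a representation $V$ of $G$ over $k$, give
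$V\otimes F_y$ the maximum norm in a $k$-basis of weight vectors. Then $G(\cO_y)$
acts by isometries. Let $\|\cdot\|$ be the product of these norms over all $y$.

(i) Take $V$ irreducible, with strictly dominant highest weight $\chi$ and
highest weight vector $e$. Let $\xi$ be minimal among the weights occurring in
$\gamma^{-1}e$. Applying $u^{-1}$ does not change the $\xi$-component, which has
a coordinate in $F^\times$. By the product formula,
\[
q^{-\langle\chi,H(\gamma g)\rangle}=\|(\gamma g)^{-1}e\|
=\|t^{-1}u^{-1}\gamma^{-1}e\|\ge q^{-\langle\xi,H(g)\rangle}.
\]
Hence $\langle\chi,H(\gamma g)\rangle\le\langle\xi,H(g)\rangle
\le\langle\chi,H(g)\rangle$. So far we have used only that $H(g)$ is dominant.
Exchanging $g$ and $\gamma g$ shows that both inequalities are equalities. Strict
dominance now gives $\xi=\chi$. Thus $\gamma^{-1}e\in Fe$, and $\gamma\in B(F)$.

(ii) Write $\kappa_xh_i=u't'\kappa'$ as in \ref{F1}, so that
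$H(gh_i)=H(g)+H(t')$. Take $V$ irreducible with highest weight in $W\alpha$.
Since $u't'\in G(\cO_x)\Delta G(\cO_x)$, the operator $(u't')^{-1}$ on
$V\otimes F_x$ has the same norm as $\Delta^{-1}$. By \ref{F2}, this norm is
$q^{rm_\alpha}$. The operator is triangular and has $\alpha(t')^{-1}$ as an
eigenvalue. Therefore $-\deg\alpha(t')\le rm_\alpha$.
\end{proof}

\begin{lemma}\label{l:RR}
If $g$ satisfies \eqref{eq:C1}, then all elements of $U(\AA)g$ have the same
class in $\Gamma_D$.
\end{lemma}

\begin{proof}
Write $g=ut\kappa$ and put $J:=tK(D)t^{-1}$. For $\alpha>0$, the group $J$ meets
the root subgroup $U_\alpha(\AA)\simeq\AA$ in $a\cO$, where
$\deg a=\deg\alpha(t)-\deg D>2g_X-2$. By \ref{F3},
\[
U_\alpha(\AA)=U_\alpha(F)\,(U_\alpha(\AA)\cap J).
\]
List the positive roots $\alpha_1,\alpha_2,\dots$ so that a sum of two of them
comes after both. Then $U_j:=\prod_{l\ge j}U_{\alpha_l}$ is a normal subgroup of
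$U$, so $U_j(\AA)\subset U(F)U_{j+1}(\AA)J$. Iterating gives
$U(\AA)\subset U(F)J$. Since $K(D)$ is normal in $K$, we obtain
\[
U(\AA)g=U(\AA)t\kappa\subset U(F)\,t\kappa\,K(D).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:model}\
\begin{enumerate}[label=(\roman*)]
\item Suppose that $g$ satisfies \eqref{eq:C1} and $H(g')$ is dominant. Then
$[g]=[g']$ in $\Gamma_D$ if and only if $[g]=[g']$ in $Y_D$.
\item For $g$ satisfying \eqref{eq:C1} and \eqref{eq:C2}, the rule
$[g]\mapsto[g]$ defines isomorphisms of graphs $Y_D^\cusp\simeq\Gamma_D^\cusp$
and $Y_{D_2}^\cusp\simeq\Gamma_{D_2}^\cusp$, which commute with the forgetful
maps.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), ``only if'' follows from Lemma~\ref{l:height}(i) and ``if'' from
Lemma~\ref{l:RR}. The statement also holds for $D_2$, since
$\deg D_2\le\deg D$. This gives the bijections on vertices in (ii). Now let $g$
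and $g'$ satisfy \eqref{eq:C1} and \eqref{eq:C2}. By Lemma~\ref{l:height}(ii),
every $H(g'h_i)$ is dominant. By (i), the set of $i$ with $[g'h_i]=[g]$ is the
same in the Hecke graph and in the model. So the edge multiplicities agree.
\end{proof}

\section{The general reductive case}\label{s:reductive}

\subsection{The covering theorem}
For each place $y$, the group $T(F_y)$ acts by left multiplication on
\[
Z_{D,y}:=U(F_y)\backslash G(F_y)/K(D)_y.
\]
For $y=x$ this is an action on the graph $\Lambda$, since left and right
multiplications commute.

\begin{lemma}\label{l:local}
Put $R:=\cO_y/\pi_y^{d_y}$. The group $T(F_y)$ has $|(G/B)(R)|$ orbits on
$Z_{D,y}$, and every point has stabilizer $T(F_y)\cap K(D)_y$. Every fiber of
$Z_{D,y}\to Z_{0,y}$ has $|T(R)|\cdot|(G/B)(R)|$ elements.
\end{lemma}

\begin{proof}
The map is equivariant, and $Z_{0,y}=T(F_y)/T(\cO_y)$ by \ref{F1}. The fiber over
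the base point is $U(R)\backslash G(R)$. On this fiber $T(\cO_y)$ acts through a
free action of $T(R)$, with orbit set $B(R)\backslash G(R)$. As $T$ is
commutative, all three claims follow.
\end{proof}

In particular, $T(k)$ acts on $Z_{D,y}$ trivially if $d_y=0$ and freely if
$d_y\ge1$.

\begin{theorem}\label{t:model_covering}
All the assertions of Theorem~\ref{t:main} hold for the map $Y_D\to Y_{D_2}$.
\end{theorem}

\begin{proof}
Let $Z_D:=U(\AA^x)\backslash G(\AA^x)/\prod_{y\ne x}K(D)_y$, the restricted
product of the sets $Z_{D,y}$ for $y\ne x$. An edge changes only the component at
$x$. Therefore
\[
Y_D=T(F)\backslash(\Lambda\times Z_D),\qquad
Y_{D_2}=T(F)\backslash(\Lambda\times Z_{D_2}),
\]
where $\Lambda\times Z$ denotes a disjoint union of copies of $\Lambda$ indexed
by $Z$.

Choose a point $z$ in each $T(F)$-orbit on $Z_{D_2}$. Let $S\subset T(F)$ be its
stabilizer and $Q\subset Z_D$ its preimage. Then $Y_D\to Y_{D_2}$ is the disjoint
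union, over these $z$, of the projections
\begin{equation}\label{eq:piece}
S\backslash(\Lambda\times Q)\longrightarrow S\backslash\Lambda .
\end{equation}
Lemma~\ref{l:local} gives
\[
|Q|=|T(\cO_{D_1})|\cdot|(G/B)(\cO_{D_1})|,\qquad
S=\{t\in T(F):t\in K(D_2)_y\text{ for all }y\ne x\}.
\]
A rational function that is a unit at every $y\ne x$ is also a unit at $x$, by
the product formula, and so is constant. Hence $S=T(k)$ if
$\supp D_2\subset\{x\}$, and $S=1$ otherwise.

Since $D_1\ne0$, the group $S$ acts freely on $Q$. The source of
\eqref{eq:piece} therefore consists of $|Q|/|S|$ copies of $\Lambda$, and on each
copy the map is the quotient map $\Lambda\to S\backslash\Lambda$. There are three
cases.
\begin{itemize}
\item If $D_2$ contains a point other than $x$, then $S=1$. We get $|Q|=N$ copies
of the identity map of $\Lambda$.
\item If $D_2=0$, then $S=T(k)$ acts trivially on $\Lambda$. We get
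$|Q|/|T(k)|=N$ copies of the identity map of $\Lambda$.
\item If $\supp D_2=\{x\}$, then $S=T(k)$ acts freely on $\Lambda$. We get
$N/|T(k)|$ copies of the principal $T(k)$-covering
$\Lambda\to T(k)\backslash\Lambda$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The graph $Y_D^\cusp$ is the full preimage of $Y_{D_2}^\cusp$. Restrict the
covering of Theorem~\ref{t:model_covering} to it and apply
Proposition~\ref{p:model}(ii).
\end{proof}

\subsection{Comparison with the original statements}

\begin{remark}\label{r:compare}
Theorem~\ref{t:main} remains true over any full subgraph of
$\Gamma_{D_2}^\cusp$. The region of \cite[Definition 5.5]{KZ} asks for a
Harder--Narasimhan reduction to $B$, so that $\deg\cL_\alpha>0$, with
\[
\deg\cL_\alpha>2g_X-2+\deg D+rm_\alpha .
\]
This implies \eqref{eq:cusp}, because $2g_X-2+\deg D\ge-1$. For $\GL_n$ and a
fundamental coweight, \cite[Theorems 4.16 and 4.17]{KZ} ask instead for
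$\deg\cL_\alpha>2g_X-2+\deg D+\delta_{d_x,0}\,r$. Here $m_\alpha\le1$, and the
right side is at least $r-1$ because $\deg D\ge1+rd_x$. So \eqref{eq:cusp} holds
again.
\end{remark}

\begin{remark}
In case (ii), two vertices in the same fiber and the same connected component
have the form $[v,\zeta]$ and $[t^{-1}v,\zeta]=[v,t\zeta]$, with $v\in\Lambda$,
$\zeta\in Q$ and $t\in T(k)$. Their level structures thus agree at $x$ and differ
by $t$ along $D_1$. This is how the monodromy is stated in
\cite[Theorem 5.16]{KZ}. Not every $t$ need occur. For $\GL_n$, the leading
coefficient of the determinant is constant along the edges of $\Lambda$, which
forces $\det t=1$.
\end{remark}

\begin{example}
The second inequality in \eqref{eq:cusp} cannot be omitted, so the theorem does
not extend to the whole $D$-cusp of \cite[Definition 5.4]{KZ}. Take $X=\PP^1$,
$G=\PGL_2$ with its fundamental coweight, $r=2$, and $D=D_1=[y]$ with
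$\deg y=1$. The bundle $\cE=\cO_X(1)\oplus\cO_X$ satisfies the first inequality
and misses the second by one. The modification
$\cO_X(1)(-x)\oplus\cO_X\simeq\cE(-1)$ is a loop in $\Gamma_0$. It changes which
summand is the line subbundle of maximal degree. It therefore changes the point
of $\PP^1(k)$ that a level structure assigns to this subbundle. So its lifts join
distinct vertices of one fiber, which cannot happen in a disjoint covering.
\end{example}

\section{Spaces of eigenforms for \texorpdfstring{$\PGL_2$}{PGL2}}\label{s:PGL2}

Let $G=\PGL_2$ and $\Delta=\smat\pi001$, and let $D=D'+d[x]$ be any effective
divisor. We identify $T$ with $\mathbb G_m$ by the positive root $\alpha$, and
view the residue field $k_x$ as a subfield of $\cO_x$. For the $h_i$ we may take
\[
h_c=\mat{\pi}{\pi^dc}01\quad(c\in k_x),
\qquad\text{together with}\quad h_\infty=\mat100\pi\quad\text{if }d=0 .
\]
For $d=0$ these give the sublattices of $\cO_x^2$ of colength one. For $d\ge1$,
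each element of $K(D)_x$ is a product $\smat1{\pi^dc}01\beta$, with $c\in\cO_x$
and $\beta\in K(D)_x$ lower triangular. We have
$\Delta^{-1}\beta\Delta\in K(D)_x$ and
$\smat1{\pi^dc}01\Delta=\Delta\smat1{\pi^{d-1}c}01$. So the cosets are indexed by
$c$ modulo $\pi$.

\subsection{A shifted height}
Put
\[
\ell(g):=\langle\alpha,H(g\Delta^d)\rangle .
\]
This is a function on $Y_D$, because $\Delta^{-d}K(D)\Delta^d\subset K$. The
shift imitates the classical conjugation of $\Gamma(n)$ into $\Gamma_0(n^2)$. If
$g_x$ is represented by a matrix with bottom row $(a,b)$, the contribution of $x$
to $\ell(g)$ is
\begin{equation}\label{eq:ell}
\log_q\frac{|\pi^d\det g_x|}{\max(|\pi^da|,|b|)^2}.
\end{equation}
In particular, $|\ell(g)-\langle\alpha,H(g)\rangle|\le dr$.

Call a vertex $[g]\in Y_D$ {\bfseries rising} if $g_x\in B(F_x)w_0K(D)_x$, where
$w_0=\smat0110$. For $d=0$, every vertex is rising. For $d\ge1$, the condition
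says that $|b|\le|\pi^da|$. The group $T(\AA)$, which contains $\Delta$, permutes
the rising vertices by left multiplication.

\begin{lemma}\label{l:rising}\
\begin{enumerate}[label=(\roman*)]
\item Each rising vertex $v$ has exactly one outgoing edge that increases $\ell$.
This edge ends at $\Delta^{-1}v$ and increases $\ell$ by $r$. Every other edge of
$Y_D$ decreases $\ell$ by $r$.
\item For each $j\in\ZZ$, there are $n_D/r$ rising vertices with $\ell=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $a':=\pi^da$. Right multiplication by $h_c$ sends $(a',b)$ to
$(\pi a',b+ca')$, and $h_\infty$ sends it to $(a',\pi b)$. In both cases the
determinant is multiplied by $\pi$. The maximum in \eqref{eq:ell} is either
unchanged or multiplied by $|\pi|$, and $\ell$ accordingly changes by $-r$ or by
$r$. If $|b|\le|a'|$, the increase occurs only for $c\equiv-b/a'\pmod\pi$. If
$|b|>|a'|$, it occurs only for $h_\infty$, which is present only when $d=0$.
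Finally, a rising vertex has a representative with $g_x=tw_0$, $t\in T(F_x)$.
Then $b=0$, so the increase occurs for $h_0=\Delta$, and
$tw_0\Delta=\Delta^{-1}tw_0$.

(ii) By Lemma~\ref{l:local}, the rising vertices form $|\PP^1(\cO_{D'})|$ orbits
under $T(\AA)=\AA^\times$. Each orbit is a torsor under the ray class group
$\AA^\times/F^\times(T(\AA)\cap K(D))$. We have $\ell(tv)=\ell(v)+\deg t$, and
$\deg$ is surjective. So each orbit has as many vertices with $\ell=j$ as there
are ray classes of degree zero. These classes form the group $\Pic^0(X)(k)$ if
$D=0$, and an extension of that group by $\cO_D^\times/k^\times$ otherwise.
\end{proof}

\subsection{Dimensions of eigenspaces}
Fix an integer $j_0\ge\max(0,2g_X-2+\deg D)+(d+1)r$. Every $g$ with
$\ell(g)>j_0-r$ satisfies \eqref{eq:C1}. By Proposition~\ref{p:model}(i), we may
regard $\{v\in Y_D:\ell(v)>j_0-r\}$ as a subset of $\Gamma_D$. Put
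\[
C:=\{v\in Y_D:\ell(v)>j_0\},\qquad
E:=\{v\in C\text{ rising}:\ell(v)\le j_0+r\},\qquad
\Gamma':=\Gamma_D\setminus C .
\]
By Lemma~\ref{l:rising}, we have $|E|=n_D$, and the edges starting in $C$ are the
same in $\Gamma_D$ and in $Y_D$.

\begin{lemma}\label{l:nucleus}
The set $\Gamma'$ is finite, and every edge from $\Gamma'$ to $C$ ends in $E$.
\end{lemma}

\begin{proof}
Represent the bundle underlying a vertex of $\Gamma'$ by a rank two vector bundle
$\cE$, twisted to have degree $2g_X-1$ or $2g_X$. By Riemann--Roch, $\cE$ has a
nonzero section, and hence a line subbundle $\cL$ with $\deg\cL\ge0$. Since the
vertex is not in $C$, we have $2\deg\cL-\deg\cE\le j_0+dr$. This leaves finitely
many choices for $\cL$, for $\cE/\cL$, for the extension class and for the level
structure.

Let $[g]\to[gh_i]$ be an edge from $\Gamma'$ to $C$. After multiplying $g$ on the
left by an element of $G(F)$, we may assume that $\ell(gh_i)>j_0$. As
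$[g]\notin C$, we have $\ell(g)\le j_0$. By Lemma~\ref{l:rising}(i), the endpoint
is rising and has $\ell\le j_0+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spectral}]
Fix a function $\varphi$ on $\Gamma_D$, and consider the equation
$(\Phi-\lambda)f=\varphi$ at a vertex $v\in C$. Put $v^+:=\Delta^{-1}v$ if $v$ is
rising, and $v^+:=v$ otherwise. Then $v\mapsto v^+$ is a bijection from $C$ to
$C\setminus E$.

By Lemma~\ref{l:rising}(i), the coefficient of $f(v^+)$ in the equation at $v$ is
$1$ in the first case and $-\lambda$ in the second. The second case requires
$d\ge1$, so the coefficient is never zero. Every other vertex in the equation
lies in $\Gamma'$ or has smaller $\ell$ than $v^+$. By induction on $\ell$, each
function on $\Gamma'\sqcup E$ has a unique extension $f$ that satisfies the
equations at all vertices of $C$.

By Lemma~\ref{l:nucleus}, the remaining equations form a finite system
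$L(f|_{\Gamma'},f|_E)=\varphi|_{\Gamma'}$, where
\[
L:\CC^{\Gamma'}\oplus\CC^E\to\CC^{\Gamma'},\qquad
L(f',f'')=(M-\lambda)f'+Af''.
\]
Here $M$ is the adjacency matrix of $\Gamma'$, and $A$ records the edges from
$\Gamma'$ to $E$. Taking $\varphi=0$, we get
\[
\dim_\lambda\Gamma_D=\dim\ker L=n_D+\dim\coker L .
\]
The space $\coker L$ is a quotient of $\coker(M-\lambda)$, which has dimension
$\dim_\lambda\Gamma'$. This proves both bounds. If $M-\lambda$ is invertible,
then $L$ is surjective, and so the equation can be solved for every $\varphi$.
\end{proof}

\begin{remark}\label{r:zero}
For $d\ge1$, the value $\lambda=0$ must be excluded. The element
$\nu=\smat1{\pi^{d-1}}01\in G(\cO_x)$ normalizes $K(D)$ and satisfies
$h_c\nu=h_{c+1}$. Hence $\Phi$ kills the difference of the indicator functions of
$v$ and $v\nu$, for any vertex $v$. If $v\in C$ is rising, then $v\nu$ is not. By
Proposition~\ref{p:model}(i), these $v$ give infinitely many independent elements
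of $\ker\Phi$.

Also, $0$ is an eigenvalue of $\Gamma'$ when $d\ge1$, since a non-rising vertex
with $\ell=j_0$ receives edges only from $C$. So the last assertion of
Theorem~\ref{t:spectral} holds for every $\lambda$ that is not an eigenvalue of
$\Gamma'$.
\end{remark}

\end{document}
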